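\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\hfill \ensuremath{\Box}}
\newcommand{\Mfin}{M_{\mathrm{fin}}}

\numberwithin{equation}{section}

\title[Fluctuations in rank-based models by linearization]{A short proof of the SPDE limit for the fluctuations in rank-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

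\begin{abstract}
Kolli and Shkolnikov proved that the empirical distribution function of a large system of diffusions interacting through their ranks has Gaussian fluctuations, which solve a linear SPDE. We give a short proof of their theorem under the original assumptions. We compare the fluctuation field directly with the particle version of the mild solution formula. An elementary inequality for distribution functions shows that the difference tends to zero in $L^1$, and a characteristic function then identifies the limit. The proof needs no coupling, no compactness argument and no uniqueness theorem for the SPDE, and it gives the convergence in a finer topology, the weak topology of $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

Given functions $b:[0,1]\to\rr$ and $\sigma:[0,1]\to(0,\infty)$, consider $n$ particles on the line that move according to
\begin{equation}\label{sde}
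\dd X^{(n)}_i(t)=b\big(F_n(t,X^{(n)}_i(t))\big)\,\dd t+\sigma\big(F_n(t,X^{(n)}_i(t))\big)\,\dd B^{(n)}_i(t),\quad i=1,\,2,\,\ldots,\,n.
\end{equation}
The $B^{(n)}_i$ are independent standard Brownian motions, and $F_n(t,\cdot)$ is the distribution function of the empirical measure $\rho^{(n)}(t):=\frac1n\sum_{i=1}^n\delta_{X^{(n)}_i(t)}$. Thus the $k$-th particle from the left has drift $b(k/n)$ and volatility $\sigma(k/n)$. The system has a weak solution, unique in law (see \cite{BP}). In stochastic portfolio theory it is called a rank-based model and describes the logarithmic capitalizations of the companies in an equity market (see \cite[Section 13]{FK}).

\medskip

The coefficients in \eqref{sde} are discontinuous functions of the particle positions, so the classical fluctuation theorems of \textsc{Tanaka} \cite{Ta} and \textsc{Sznitman} \cite{Sz} for mean field systems do not cover it. The central limit theorem for \eqref{sde} is due to \textsc{Kolli} and \textsc{Shkolnikov} \cite{KS}, and the purpose of this paper is to prove it more simply. We keep their hypotheses.

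\begin{assumption}\label{asmp}
\begin{enumerate}[(a)]
\item For each $n$, the initial positions are i.i.d.\ with a law $\lambda$ that does not depend on $n$, has a bounded density, and satisfies $\int_\rr|x|^{2+\eta}\,\lambda(\dd x)<\infty$ for some $\eta>0$.
\item The derivatives $b'$ and $\sigma'$ exist and are locally H\"older continuous on $[0,1]$.
\end{enumerate}
\end{assumption}

By the law of large numbers of \textsc{Jourdain} and \textsc{Reygner} \cite{JR} (see also \cite{DSVZ}, \cite{S}), the measures $\rho^{(n)}(t)$ have a deterministic limit $\rho(t)$. Its distribution function $R(t,\cdot)$ solves the porous medium equation
\begin{equation}\label{PME}
R_t=-B(R)_x+\Sigma(R)_{xx},\quad R(0,\cdot)=F_\lambda,
\end{equation}
where $B(r):=\int_0^r b(a)\,\dd a$, $\Sigma(r):=\frac12\int_0^r\sigma(a)^2\,\dd a$, and $F_\lambda$ is the distribution function of $\lambda$. The fluctuations around this limit are described by the random field
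\begin{equation}
G_n(t,x):=\sqrt n\,\big(F_n(t,x)-R(t,x)\big).
\end{equation}
We write $G_n(t)$ for $G_n(t,\cdot)$ and $H_n(t)$ for the restriction of $G_n$ to $[0,t]\times\rr$. For $D=\rr$ or $D=[0,t]\times\rr$, let $\Mfin(D)=C_0(D)^*$ be the space of finite signed measures on $D$ with the weak-$*$ topology. A function in $L^1(D)$ is identified with the measure having it as density.

\medskip

The limit of $G_n$ is the mild solution of the SPDE
\begin{equation}\label{SPDE}
G_t=-\big(b(R)\,G\big)_x+\Big(\frac{\sigma(R)^2}{2}\,G\Big)_{xx}+\sigma(R)\,R_x^{1/2}\,\dot W,\quad G(0,\cdot)=\beta(F_\lambda(\cdot)),
\end{equation}
in which the space-time white noise $\dot W$ and the standard Brownian bridge $\beta$ are independent. That is, for $t>0$,
\begin{equation}\label{mild}
\begin{split}
G(t,x):={}&\int_\rr\beta(F_\lambda(y))\,p(0,y;t,x)\,\dd y\\
&+\int_0^t\!\int_\rr\sigma(R(s,y))\,R_x(s,y)^{1/2}\,p(s,y;t,x)\,\dd W(s,y),
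\end{split}
\end{equation}
where $p$ is the transition density of the diffusion with generators $b(R(s,\cdot))\,\partial_y+\frac12\sigma(R(s,\cdot))^2\,\partial_y^2$, $s\ge0$. Let $H(t)$ be the restriction of $G$ to $[0,t]\times\rr$. The first assertion below is \cite[Theorem 1.2]{KS}, with its parts (a) and (b) stated together.

\begin{theorem}\label{thm:CLT}
Under Assumption \ref{asmp}, for all $m\in\nn$ and $0=t_0<t_1<\cdots<t_m$, the random vectors
\[
\xi_n:=\big(G_n(t_0),\ldots,G_n(t_m),H_n(t_1),\ldots,H_n(t_m)\big)
\]
converge in law to $\xi:=\big(G(t_0),\ldots,G(t_m),H(t_1),\ldots,H(t_m)\big)$ in
\[
\Mfin(\rr)^{m+1}\times\Mfin([0,t_1]\times\rr)\times\cdots\times\Mfin([0,t_m]\times\rr).
\]
The same is true if each $\Mfin(D)$ is replaced by $L^1(D)$ with its weak topology.
\end{theorem}

\begin{rmk}
As usual, convergence in law means that the expectations of all bounded continuous functions converge. The second assertion implies the first because $C_0(D)\subset L^\infty(D)$. Our references to \cite{KS} follow the arXiv version of August 2016. There the first-order term of \eqref{SPDE} is printed with a plus sign, but $G$ is defined by the same formula \eqref{mild}. The sign used here is the one that matches \eqref{mild}, as in \cite[Proposition 1.3]{ASZ}.
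\end{rmk}

The proof rests on a quantitative statement. In \eqref{mild}, replace the initial condition and the noise by those of the particle system: set $Z_n(0):=G_n(0)$ and, for $t>0$,
\begin{equation}\label{Zn}
\begin{split}
Z_n(t,x):={}&\int_\rr G_n(0,y)\,p(0,y;t,x)\,\dd y\\
&-\frac1{\sqrt n}\sum_{i=1}^n\int_0^t\sigma\big(F_n(s,X^{(n)}_i(s))\big)\,p(s,X^{(n)}_i(s);t,x)\,\dd B^{(n)}_i(s).
\end{split}
\end{equation}
With $\|\cdot\|_1$ denoting the norm of $L^1(\rr)$, we have the following.

\begin{theorem}\label{thm:lin}
Under Assumption \ref{asmp}, for each $T>0$ there is a $C<\infty$ such that
\begin{equation}\label{eq:lin}
\E\big[\|G_n(t)\|_1^2\big]\le C\quad\text{and}\quad\E\big[\|G_n(t)-Z_n(t)\|_1\big]\le C\,n^{-1/8},\qquad t\in[0,T],\;\;n\in\nn.
\end{equation}
\end{theorem}

\smallskip

The only earlier proof of the central limit theorem known to us is the one in \cite{KS}. It couples \eqref{sde} with independent diffusions, proves a propagation of chaos estimate, and deduces tightness from Wasserstein bounds for i.i.d.\ samples. It then represents every limit point by a martingale measure, constructs a mild solution on an enlarged probability space, and shows that the two agree. None of these steps is needed here. Like \cite{KS}, we quote the law of large numbers and \textsc{Gilding}'s bound on $R_x$. In place of the results of Aronson and Krylov used there, we quote the textbook bounds on $p$ and its derivatives for H\"older continuous coefficients. Three devices are borrowed from \cite{KS} and carried out anew: It\^o's formula followed by a summation by parts (Lemma 5.2 there), the weight $1+x^2$ in the $L^1$ bound on $G$ (Proposition 5.3), and the use of solutions to the backward equation as test functions (Proposition 5.4). We apply the last one before passing to the limit.

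\medskip

In method, the closest work is that of \textsc{Bencheikh} and \textsc{Jourdain} \cite{BJ}. For \emph{constant} $\sigma$, they obtain the rate $n^{-1/2}$ in $L^1$ by comparing mild formulations for $F_n$ and $R$ (see \cite{BT}, \cite{Bo} for earlier results of this type). Linearization is also a familiar route to mean field central limit theorems when the coefficients are smooth (see e.g.\ \cite{JT}). The obstacle for non-constant $\sigma$ is that the linearization error is tested against $p_{yy}$, whose size $(t-s)^{-1}$ is not integrable in $s$. Our main observation, Lemma \ref{lem:key}, is that the \emph{total variation} of this error is at most a constant times $\|F_n-R\|_1$. One derivative can therefore be moved off the kernel, and both bounds in \eqref{eq:lin} follow from a single integral inequality.

\medskip

Section \ref{sec:prelim} contains two elementary lemmas and the results we quote. Theorem \ref{thm:lin} is proved in Section \ref{sec:lin}, and Theorem \ref{thm:CLT} is deduced from it in Section \ref{sec:limit}.

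\section{Preliminaries}\label{sec:prelim}

From now on Assumption \ref{asmp} is in force and $T>0$ is fixed. Constants $C$ may change from line to line and depend only on $T$, $b$, $\sigma$ and $\lambda$. We write $\la g,h\ra:=\int_\rr g(y)\,h(y)\,\dd y$, and $\|\cdot\|_\infty$ for the supremum norm.

\subsection{Distribution functions and weak topologies}

The first lemma controls the linearization error.

\begin{lemma}\label{lem:key}
Let $F$ and $R$ be distribution functions on $\rr$ such that $R$ is $L$-Lipschitz and $f:=F-R$ is integrable. Then
\begin{equation}\label{sup}
\|f\|_\infty^2\le 2L\,\|f\|_1.
\end{equation}
Moreover, let $\Phi\in C^2([0,1])$, $K:=\|\Phi''\|_\infty$ and $Q_\Phi:=\Phi(F)-\Phi(R)-\Phi'(R)\,f$. Then, for all $\phi\in C^1(\rr)$ with $\phi$ and $\phi'$ bounded,
\begin{equation}\label{key}
|\la Q_\Phi,\phi'\ra|\le K\,\big(L\,\|\phi\|_\infty\,\|\phi'\|_\infty\,\|f\|_\infty\big)^{1/2}\,\|f\|_1.
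\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Since $F$ is nondecreasing, $f(x+z)\ge f(x)-Lz$ and $f(x-z)\le f(x)+Lz$ for $z\ge0$. Hence the region under the graph of $|f|$ contains a triangle of area $f(x)^2/(2L)$, which gives \eqref{sup}.

The bound \eqref{key} is the geometric mean of
\begin{equation}\label{two}
|\la Q_\Phi,\phi'\ra|\le\tfrac12K\,\|\phi'\|_\infty\,\|f\|_\infty\,\|f\|_1\quad\text{and}\quad|\la Q_\Phi,\phi'\ra|\le 2KL\,\|\phi\|_\infty\,\|f\|_1.
\end{equation}
The first of these holds because $|Q_\Phi|\le\frac12Kf^2$. For the second, suppose at first that $F$ is Lipschitz. Then $Q_\Phi$ is Lipschitz, vanishes at $\pm\infty$, and almost everywhere
\[
|Q_\Phi'|=\big|\big(\Phi'(F)-\Phi'(R)\big)F'-\Phi''(R)\,f\,R'\big|\le K\,|f|\,(F'+R')=K\,|f|\,f'+2K\,|f|\,R'.
\]
The term $|f|\,f'=\frac12(f\,|f|)'$ has integral zero. Thus $\|Q_\Phi'\|_1\le2KL\,\|f\|_1$, and an integration by parts gives the claim. A general $F$ is the limit of the Lipschitz distribution functions $F^\epsilon(x):=\epsilon^{-1}\int_x^{x+\epsilon}F(y)\,\dd y$, with $\|F^\epsilon-F\|_1=\epsilon/2$. Replacing $F$ by $F^\epsilon$ changes $Q_\Phi$ by at most $K\,|F^\epsilon-F|$, so the second bound in \eqref{two} survives the limit $\epsilon\downarrow0$. \ep

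\medskip

The second lemma explains why we do not need tightness. Its proof is a standard argument on convergence-determining classes (cf.\ \cite[Section 2]{Bi}).

\begin{lemma}\label{lem:weak}
Let $\xi,\xi_1,\xi_2,\ldots$ be random elements of a separable Banach space $E$ such that $\Lambda(\xi_n)\to\Lambda(\xi)$ in law for every $\Lambda\in E^*$. Then $\E[\Psi(\xi_n)]\to\E[\Psi(\xi)]$ for every bounded $\Psi:E\to\rr$ that is continuous for the weak topology.
\end{lemma}

\noindent\textbf{Proof.} A weakly open set $O$ is a union of cylinders $\{(\Lambda_1,\ldots,\Lambda_k)\in U\}$ with $\Lambda_1,\ldots,\Lambda_k\in E^*$ and $U\subset\rr^k$ open. These are open in the separable metric space $E$, so countably many of them suffice. A finite union of such cylinders is again one, so there are cylinders $O_j\uparrow O$. The Cram\'er--Wold and Portmanteau Theorems in $\rr^k$ give $\liminf_n\pp(\xi_n\in O)\ge\pp(\xi\in O_j)$ for each $j$, and therefore $\liminf_n\pp(\xi_n\in O)\ge\pp(\xi\in O)$.

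We may assume $0\le\Psi\le1$. Taking $O=\{\Psi>r\}$, integrating over $r\in[0,1]$ and using Fatou's Lemma we get $\liminf_n\E[\Psi(\xi_n)]\ge\E[\Psi(\xi)]$. The same applies to $1-\Psi$. \ep

\subsection{Porous medium equation and transition density}

Apart from standard probability and stochastic calculus, we rely on two known results. In the first, part (a) is the law of large numbers (\cite[Proposition 2.1]{JR}, see also \cite[Corollary 1.6]{DSVZ}), and the uniqueness statement and part (b) come from \cite[Theorems 4 and 7]{Gi}.

\begin{proposition}\label{prop:PME}
Under Assumption \ref{asmp} the following hold.
\begin{enumerate}[(a)]
\item For each $t\ge0$, $\rho^{(n)}(t)\to\rho(t)$ weakly in probability, and $R$ is the unique generalized solution of \eqref{PME}. In particular, $R$ is continuous and, for $0\le r<t$ and compactly supported $\zeta\in C^{1,2}([r,t]\times\rr)$,
\begin{equation}\label{weakPME}
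\la R(t),\zeta(t)\ra-\la R(r),\zeta(r)\ra=\int_r^t\Big(\la R,\zeta_s\ra+\la B(R),\zeta_y\ra+\la\Sigma(R),\zeta_{yy}\ra\Big)\,\dd s.
\end{equation}
\item There is an $L<\infty$ such that $R(t,\cdot)$ is $L$-Lipschitz for all $t\in[0,T]$.
\end{enumerate}
\end{proposition}

We note two consequences. First,
\begin{equation}\label{moments}
\E\bigg[\int_\rr y^2\,\rho^{(n)}(t)(\dd y)\bigg]\le C\quad\text{and}\quad\int_\rr y^2\,\rho(t)(\dd y)\le C,\qquad t\in[0,T].
\end{equation}
The left bound holds because $b$ and $\sigma$ are bounded and $\lambda$ has a second moment. The right one follows from it by applying (a) to $\min(y^2,k)$ and letting $k\to\infty$.

Second, let $\epsilon\in(0,1]$ and use \eqref{weakPME} with a time-independent mollifier $\zeta$ of width $\epsilon$ centered at $x$. This gives $|R(t,x)-R(r,x)|\le2L\epsilon+C(t-r)\,\epsilon^{-2}$. Optimizing in $\epsilon$ we find $|R(t,x)-R(r,x)|\le C(t-r)^{1/3}$, so $R$ is uniformly H\"older continuous on $[0,T]\times\rr$. Hence the next proposition applies with $\hat b=b(R)$ and $\hat a=\frac12\sigma(R)^2$. It is the classical outcome of the parametrix method (see \cite[Chapter IV, Sections 11--14]{LSU}, and \cite[Chapter 6, Sections 4 and 5]{Fr} for the probabilistic interpretation).

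\begin{proposition}\label{prop:kernel}
Let $\hat b$ and $\hat a$ be bounded and uniformly H\"older continuous on $[0,T]\times\rr$, with $\inf\hat a>0$. Then the diffusion with generators $\hat b(s,\cdot)\,\partial_y+\hat a(s,\cdot)\,\partial_y^2$ has a transition density $p(s,y;t,x)$. For $0\le s<t\le T$, the functions $p$, $p_s$, $p_y$, $p_{yy}$ are continuous, $p_s+\hat b(s,y)\,p_y+\hat a(s,y)\,p_{yy}=0$, and for some $C=C(\hat b,\hat a,T)$,
\begin{equation}\label{gauss}
|\partial_y^k\,p(s,y;t,x)|\le C\,(t-s)^{-(k+1)/2}\,\exp\Big(-\frac{(x-y)^2}{C(t-s)}\Big),\quad k=0,\,1,\,2.
\end{equation}
\end{proposition}

For a bounded Borel function $\gamma$, put $P_{s,t}\gamma(y):=\int_\rr p(s,y;t,x)\,\gamma(x)\,\dd x$ and $P_{t,t}\gamma:=\gamma$. If $\gamma$ is continuous, then $P_{s,t}\gamma\to\gamma$ pointwise as $s\uparrow t$, by \eqref{gauss} with $k=0$. Integrating \eqref{gauss} in $x$ we also get
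\begin{gather}
\|\partial_y^k\,P_{s,t}\gamma\|_\infty\le C\,(t-s)^{-k/2}\,\|\gamma\|_\infty,\quad k=0,\,1,\,2,\label{smooth}\\
\int_\rr(1+x^2)\,p(s,y;t,x)^2\,\dd x\le C\,(t-s)^{-1/2}\,(1+y^2).\label{weighted}
\end{gather}

\section{Linearization estimates}\label{sec:lin}

We drop the superscript $(n)$ from $X_i^{(n)}$ and $B_i^{(n)}$, and set $f_n:=F_n-R$. For a bounded Borel function $u$ on $[0,T]\times\rr$ we define the martingale
\begin{equation}
M_n^u(t):=\frac1{\sqrt n}\sum_{i=1}^n\int_0^tu(s,X_i(s))\,\sigma\big(F_n(s,X_i(s))\big)\,\dd B_i(s).
\end{equation}
We begin by bounding the fields $G$ and $Z_n$, of which we take jointly measurable versions.

\begin{lemma}\label{lem:Z}
If $Y$ is $G$ or one of the $Z_n$, then $\E\big[\|Y(t)\|_1^2\big]\le C$ for all $t\in[0,T]$.
\end{lemma}

\noindent\textbf{Proof.} By Minkowski's inequality it is enough to bound $\int_\rr\E[Y(t,x)^2]^{1/2}\,\dd x$. In both cases $\E[Y(0,y)^2]=F_\lambda(y)(1-F_\lambda(y))\le C(1+|y|)^{-2-\eta}$. Since $p$ integrates to one in $x$, the first term of \eqref{mild} or \eqref{Zn} contributes at most
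\begin{equation}\label{J}
\int_\rr\big(F_\lambda(y)(1-F_\lambda(y))\big)^{1/2}\,\dd y<\infty.
\end{equation}
This also settles $t=0$. By the It\^o isometry, the second term has second moment at most
\[
v(t,x):=\|\sigma\|_\infty^2\int_0^t\!\int_\rr p(s,y;t,x)^2\,\nu_s(\dd y)\,\dd s,
\]
where $\nu_s=\rho(s)$ for $G$ and $\nu_s=\E[\rho^{(n)}(s)]$ for $Z_n$. From \eqref{weighted} and \eqref{moments},
\begin{equation}\label{v}
\int_\rr(1+x^2)\,v(t,x)\,\dd x\le C.
\end{equation}
In particular, the stochastic integrals are well defined for almost every $x$. The Cauchy--Schwarz inequality now gives $\int_\rr v(t,x)^{1/2}\,\dd x\le(\pi C)^{1/2}$. \ep

\medskip

Let $\gamma$ be a bounded Borel function on $[0,T]\times\rr$ and $\mu$ a finite measure on $[0,T]$. Then the integrals in \eqref{mild} and \eqref{Zn} can be interchanged with integration against $\gamma(t,x)\,\dd x\,\mu(\dd t)$. For the first terms this follows from \eqref{J}. For the second terms, \eqref{v} is the hypothesis of the stochastic Fubini Theorem \cite[Theorem 2.6]{Wa} with respect to the finite measure $(1+x^2)^{-1}\,\dd x\,\mu(\dd t)$.

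\medskip

\noindent\textbf{Proof of Theorem \ref{thm:lin}. Step 1.} We test $f_n$ against a solution of the backward equation. Fix $t\in(0,T]$ and a compactly supported continuous $\gamma$ on $\rr$ with $\|\gamma\|_\infty\le1$, and let $u(s):=P_{s,t}\gamma$ for $s\le t$. By Proposition \ref{prop:kernel},
\begin{equation}\label{backward}
u_s+B'(R)\,u_y+\Sigma'(R)\,u_{yy}=0\quad\text{on }[0,t)\times\rr.
\end{equation}
For each $t'<t$, the functions $u$, $u_s$, $u_y$, $u_{yy}$ are continuous on $[0,t']\times\rr$ and have Gaussian decay in $y$, uniformly in $s$. For $u$ itself the decay is uniform in $s\in[0,t]$. A cutoff in $y$ thus shows that \eqref{weakPME} holds on $[0,t']$ with $\zeta=u$.

On the particle side, $\la F_n(s),u(s)\ra=\frac1n\sum_{i=1}^n\int_{X_i(s)}^\infty u(s,y)\,\dd y$, and It\^o's formula gives
\begin{equation}\label{ito}
\dd\la F_n,u\ra=\la F_n,u_s\ra\,\dd s-\int_\rr\big(B'(F_n)\,u+\Sigma'(F_n)\,u_y\big)\,\dd\rho^{(n)}(s)\,\dd s-\frac{\dd M^u_n}{\sqrt n}.
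\end{equation}
For $i\ne j$, the quadratic variation of $X_i-X_j$ grows at a rate of at least $2\min\sigma^2>0$. By the occupation times formula, the particles therefore almost surely occupy distinct positions at almost every time $s$. At such a time, let $(\Phi,\phi)$ be $(B,u(s))$ or $(\Sigma,u_y(s))$. The measures $\Phi'(F_n)\,\dd\rho^{(n)}(s)$ and $\dd\Phi(F_n(s,\cdot))$ give the $k$-th particle from the left the masses $\frac1n\Phi'(\frac kn)$ and $\Phi(\frac kn)-\Phi(\frac{k-1}n)$, which differ by at most $Cn^{-2}$. Integrating by parts against the second measure we obtain
\[
\bigg|\int_\rr\Phi'(F_n)\,\phi\,\dd\rho^{(n)}(s)+\la\Phi(F_n),\phi'\ra\bigg|\le\frac{C\,\|\phi\|_\infty}{n}.
\]
Insert this into \eqref{ito}, subtract \eqref{weakPME}, and eliminate $u_s$ by means of \eqref{backward}. With $Q_B$ and $Q_\Sigma$ formed from $F_n(s)$ and $R(s)$ as in Lemma \ref{lem:key}, the result is
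\begin{equation}\label{duality}
\begin{split}
\la f_n(t'),u(t')\ra={}&\la f_n(0),u(0)\ra-\frac{M_n^u(t')}{\sqrt n}\\
&+\int_0^{t'}\Big(\la Q_B,u_y\ra+\la Q_\Sigma,u_{yy}\ra+\epsilon_n(s)\Big)\,\dd s,
\end{split}
\end{equation}
where $|\epsilon_n(s)|\le Cn^{-1}(t-s)^{-1/2}$ by \eqref{smooth}.

\medskip

\noindent\textbf{Step 2.} We turn \eqref{duality} into an $L^1$ estimate. Comparing both $F_n(s)$ and $R(s)$ with $\mathbf 1_{[0,\infty)}$ shows that
\begin{equation}\label{crude}
\|f_n(s)\|_1\le\int_\rr|y|\,\rho^{(n)}(s)(\dd y)+\int_\rr|y|\,\rho(s)(\dd y)<\infty.
\end{equation}
So Lemma \ref{lem:key} applies to the two pairs $(\Phi,\phi)$ of Step 1, and with \eqref{smooth} it yields
\[
|\la Q_B,u_y\ra|+|\la Q_\Sigma,u_{yy}\ra|\le C\,(t-s)^{-3/4}\,\|f_n(s)\|_\infty^{1/2}\,\|f_n(s)\|_1.
\]
Now multiply \eqref{duality} by $\sqrt n$ and let $t'\uparrow t$. We have $f_n(t',y)\to f_n(t,y)$ unless $y$ is one of the $X_i(t)$, so the left-hand side tends to $\la G_n(t),\gamma\ra$ by dominated convergence. The first two terms on the right tend to $\la G_n(0),u(0)\ra-M^u_n(t)$, which equals $\la Z_n(t),\gamma\ra$ by the interchange of integrals justified above. Taking the supremum over a countable family of functions $\gamma$ that is dense in the unit ball of $C_0(\rr)$, we conclude that almost surely
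\begin{equation}\label{main}
\|G_n(t)-Z_n(t)\|_1\le\frac C{\sqrt n}+C\int_0^t(t-s)^{-3/4}\,\|f_n(s)\|_\infty^{1/2}\,\|G_n(s)\|_1\,\dd s.
\end{equation}

\smallskip

\noindent\textbf{Step 3.} We use \eqref{main} twice. Let $e_n(t):=\E[\|G_n(t)\|_1^2]^{1/2}$. For each $n$, this function is bounded on $[0,T]$ by \eqref{crude} and \eqref{moments}. Since $\|f_n(s)\|_\infty\le1$, Lemma \ref{lem:Z}, \eqref{main} and Minkowski's inequality give
\[
e_n(t)\le C_0+C_0\int_0^t(t-s)^{-3/4}\,e_n(s)\,\dd s,\quad t\in[0,T],
\]
with $C_0$ independent of $n$. Choose $\kappa$ so large that $C_0\int_0^\infty r^{-3/4}e^{-\kappa r}\,\dd r\le\frac12$. The finite number $A_n:=\sup_{t\le T}e^{-\kappa t}e_n(t)$ then satisfies $A_n\le C_0+\frac12A_n$. Hence $e_n(t)\le2C_0e^{\kappa T}$, which is the first bound in \eqref{eq:lin}.

Next, \eqref{sup} gives $\|f_n(s)\|_\infty^{1/2}\le Cn^{-1/8}\,\|G_n(s)\|_1^{1/4}$. Inserting this into \eqref{main} we find
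\[
\E\big[\|G_n(t)-Z_n(t)\|_1\big]\le Cn^{-1/2}+Cn^{-1/8}\int_0^t(t-s)^{-3/4}\,e_n(s)^{5/4}\,\dd s\le Cn^{-1/8},
\]
which is the second. \ep

\section{Identification of the limit}\label{sec:limit}

It remains to compute the limiting law of one linear functional of $Z_n$.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:CLT}. Step 1.} Take $T=t_m$. By Theorem \ref{thm:lin} and Lemma \ref{lem:Z}, $\xi_n$ and $\xi$ are random elements of the separable Banach space
\[
E:=L^1(\rr)^{m+1}\times L^1([0,t_1]\times\rr)\times\cdots\times L^1([0,t_m]\times\rr).
\]
In view of Lemma \ref{lem:weak}, both assertions follow once we show that $\Lambda(\xi_n)\to\Lambda(\xi)$ in law for each $\Lambda\in E^*$. Let $\mu$ be the sum of $\delta_{t_0},\ldots,\delta_{t_m}$ and the Lebesgue measure on $[0,T]$. As the dual of $L^1$ is $L^\infty$, there is a bounded Borel function $\gamma$ on $[0,T]\times\rr$ such that
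\[
\Lambda(\xi_n)=\int_{[0,T]}\la G_n(t),\gamma(t)\ra\,\mu(\dd t),\qquad\Lambda(\xi)=\int_{[0,T]}\la G(t),\gamma(t)\ra\,\mu(\dd t).
\]
Define
\[
u(s,y):=\int_{[s,T]}\big(P_{s,t}\gamma(t)\big)(y)\,\mu(\dd t).
\]
This function is bounded. For $s\notin\{t_0,\ldots,t_m\}$ it is continuous in $y$, by \eqref{smooth} and dominated convergence. We replace $G_n$ by $Z_n$ using Theorem \ref{thm:lin}, and interchange the integrals as explained after Lemma \ref{lem:Z}, to get
\begin{align}
\Lambda(\xi_n)&=\la G_n(0),u(0)\ra-M^u_n(T)+\Delta_n,\qquad\E\big[|\Delta_n|\big]\to0,\label{Ln}\\
\Lambda(\xi)&=\la\beta(F_\lambda),u(0)\ra+\int_0^T\!\int_\rr u\,\sigma(R)\,R_x^{1/2}\,\dd W.\label{L}
\end{align}
The two terms in \eqref{L} are independent centered Gaussian variables, with variances
\begin{align*}
v_0&:=\int_\rr\int_\rr u(0,y)\,u(0,z)\,\big(F_\lambda(\min(y,z))-F_\lambda(y)F_\lambda(z)\big)\,\dd y\,\dd z,\\
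v_1&:=\int_0^T\!\int_\rr u^2\,\sigma(R)^2\,\dd\rho(s)\,\dd s.
\end{align*}
Here $v_0<\infty$ by \eqref{J}.

\medskip

\noindent\textbf{Step 2.} The first term in \eqref{Ln} is
\[
S_n:=\frac1{\sqrt n}\sum_{i=1}^n\int_\rr u(0,y)\,\big(\mathbf 1_{\{X_i(0)\le y\}}-F_\lambda(y)\big)\,\dd y.
\]
Its summands are i.i.d.\ and centered, with variance $v_0$ and a law that does not depend on $n$. So $\E[e^{\ii S_n}]\to e^{-v_0/2}$ by the classical Central Limit Theorem.

The quadratic variation of $M_n^u$ is
\[
V_n(t):=\int_0^t\!\int_\rr u^2\,\sigma(F_n)^2\,\dd\rho^{(n)}(s)\,\dd s\le T\,\|u\|_\infty^2\,\|\sigma\|_\infty^2.
\]
For each $s$, \eqref{sup} and \eqref{eq:lin} show that $\|f_n(s)\|_\infty\to0$ in probability. Hence $\sigma(F_n(s))\to\sigma(R(s))$ uniformly and $\rho^{(n)}(s)\to\rho(s)$ weakly, both in probability. For almost every $s$ the function $u(s)^2\,\sigma(R(s))^2$ is bounded and continuous, so the inner integral in $V_n$ converges in probability to the one in $v_1$. Bounded convergence gives $\E[|V_n(T)-v_1|]\to0$.

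Finally, $\exp(-\ii M_n^u+\frac12V_n)$ is a bounded martingale that starts at $1$, and $S_n$ is determined by the initial positions. Consequently,
\[
\E\big[e^{\ii(S_n-M_n^u(T))}\,e^{V_n(T)/2}\big]=\E\big[e^{\ii S_n}\big]\longrightarrow e^{-v_0/2}.
\]
Since $e^{V_n(T)/2}\to e^{v_1/2}$ in mean, this and \eqref{Ln} yield
\[
\E\big[e^{\ii\Lambda(\xi_n)}\big]\longrightarrow e^{-(v_0+v_1)/2}=\E\big[e^{\ii\Lambda(\xi)}\big].
\]
The same holds for every real multiple of $\Lambda$, so $\Lambda(\xi_n)\to\Lambda(\xi)$ in law. \ep

\bigskip

\end{document}
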